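\documentclass{amsart}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[Endperiodic loxodromics by ping-pong]{Endperiodic loxodromics of arc graphs by ping-pong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of a theorem of Patel and Taylor on endperiodic maps acting loxodromically on arc graphs. The proof lowers their constant from $61$ to $6$ and makes no use of endperiodicity.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected orientable surface whose boundary components, if any, are circles. Following Patel--Taylor \cite{PT}, an \emph{arc graph} $\A(S)$ has as vertices a $\Mod(S)$--invariant set of proper isotopy classes of essential simple closed curves and properly embedded arcs, and its edges record disjointness. A \emph{witness} is an essential finite-type subsurface $Y$ that no vertex of $\A(S)$ can avoid. We write $d_Y$ for distance, and $\ell_Y$ for stable translation length, in the curve and arc graph $\A(Y)$.

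A homeomorphism of $S$ is \emph{endperiodic} if each end is attracting or repelling for it. Given such a map and a witness $Y$ separating the ends, let $\partial_+Y$ and $\partial_-Y$ be the parts of $\partial Y$ that cut off the attracting and the repelling ends, respectively. This note gives a new proof of the main result of \cite{PT}.

\begin{thm}[Patel--Taylor]\label{thm:PT}
Suppose that $S$ has infinite type and finitely many ends, that $t\colon S\to S$ is endperiodic, and that $\A(S)$ is an arc graph having a compact or non-separating vertex. Let $Y$ be a witness separating the ends of $S$, and let $g\in\Mod(Y)$. Assume:
\begin{enumerate}
\item each of the sequences $t^n(\partial_+Y)$ and $t^{-n}(\partial_-Y)$, $n\ge1$, consists of pairwise disjoint multicurves that miss $Y$ and exit the ends of $S$;
\item the multicurves $t(\partial_-Y)$ and $t^{-1}(\partial_+Y)$ each meet $Y$ essentially;
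\item $\ell_Y(g)\ge d_Y(t(\partial_-Y),t^{-1}(\partial_+Y))+61$.
\end{enumerate}
Then $f=tg$ is loxodromic on $\A(S)$.
\end{thm}

We obtain it from a criterion that involves only $Y$, $f(Y)$ and $f^{-1}(Y)$, and that places no restriction on the ends of $S$.

\begin{thm}\label{thm:main}
Let $Y$ be a witness for an arc graph $\A(S)$, and let $f\in\Mod(S)$. Suppose that $f^{-1}(\partial Y)$ and $f(\partial Y)$ meet $Y$ essentially and that
\[
D:=d_Y\big(f^{-1}(\partial Y),f(\partial Y)\big)\ge 6 .
\]
Then $f$ is loxodromic on $\A(S)$, and $\ell_{\A(S)}(f)\ge D-5$.
\end{thm}

It follows that condition (1) and the assumption on the vertex can be deleted from Theorem~\ref{thm:PT}, and that $61$ can be replaced by $6$. As in \cite{PT}, one may also replace $\ell_Y(g)$ in (3) by the displacement $d_Y(t(\partial_-Y),gt(\partial_-Y))$.

\smallskip
Loxodromics of infinite-type arc graphs were constructed earlier by Bavard \cite{Bav} and Abbott--Miller--Patel \cite{AMP}, using codings of arcs. Patel and Taylor introduced the use of projections to a witness for the maps of Theorem~\ref{thm:PT}, and theirs is the only previous proof of that theorem known to us. They build two infinite $f$--invariant multicurves and use the subsurface ordering of Clay--Leininger--Mangahas \cite{CLM} to show that all the translates $f^i(Y)$ overlap. They then prove a distance-formula lower bound from the Behrstock inequality \cite{Beh}. Finally they apply it to a vertex adapted to the ends, found using the classification of surfaces with non-compact boundary.

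Our proof needs none of these steps. We exhibit one set of vertices $H$ that contains a neighborhood of $f(H)$, so that a path following the orbit of a point of $H\setminus f(H)$ must cross one gap for each power of $f$. The nesting comes from looking at three consecutive points where an arc crosses $f^{-1}(\partial Y)$.

The ingredients have known sources. The three-crossings observation is Leininger's, from his proof of the Behrstock inequality recorded by Mangahas \cite{Man10,Man13}, and Lemma~\ref{lem:step} is a one-sided form of that inequality. Ping-pong sets defined by subsurface projections appear in \cite{Man10}. Lemma~\ref{lem:surgery} is a standard surgery, as in Hatcher \cite{Hat}. In finite type, the closest relative of Theorem~\ref{thm:main} that we know is due to Watanabe \cite[Section 3]{Wat}, who gets pseudo-Anosov maps from one large projection using the Behrstock inequality and the bounded geodesic image theorem; see also the local-to-global arguments of \cite{ABDHMW}. Both of our lemmas are proved in full below.

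\section{Background and setup}\label{sec:background}

As in \cite{PT}, $Y$ is connected and has complexity at least that of a one-holed torus or four-holed sphere. We push $Y$ into the interior of $S$, and extend elements of $\Mod(Y)$ to $S$ by the identity. Arcs of $Y$ may end on boundary components or at punctures; the distinction plays no role.

Transverse $1$--manifolds are in \emph{minimal position} if they form no bigon. For a curve, arc or multicurve $\alpha$ in minimal position with $\partial Y$, the Masur--Minsky projection $\pi_Y(\alpha)\subset\A(Y)$ is the set of essential components of $\alpha\cap Y$ \cite{MM2}. It has diameter at most $1$, and it is nonempty exactly when $\alpha$ meets $Y$ essentially. In that case every arc of $\alpha\cap Y$ is essential, as there are no bigons. We put $d_Y(\alpha,\beta)=\diam(\pi_Y(\alpha)\cup\pi_Y(\beta))$. For nonempty projections, this satisfies the triangle inequality and is invariant under $\Mod(Y)$.

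We use two routine consequences of removing innermost bigons.
\begin{enumerate}[label=(\alph*)]
\item Disjoint $\alpha$ and $\beta$ can be put in minimal position with $\partial Y$ while staying disjoint. Hence $d_Y(\alpha,\beta)\le1$ for adjacent vertices of $\A(S)$.
\item If two compact multicurves are in minimal position, then any curve or proper arc $\alpha$ can be put in minimal position with both, without triple points. Indeed, pushing $\alpha$ across an innermost bigon with one multicurve does not increase its number of crossings with the other.
\end{enumerate}

An isometry $f$ of $\A(S)$ is \emph{loxodromic} if
\[
\ell_{\A(S)}(f)=\lim_{n\to\infty}\tfrac1n\, d_{\A(S)}(\alpha,f^n(\alpha))
\]
is positive. The limit does not depend on $\alpha$ when $\A(S)$ is connected, as is implicit in \cite{PT}. Without connectivity, our lower bound holds at the vertex $\alpha$ chosen in Section~\ref{sec:proof}, with infinite distances allowed.

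We quote one result: some $h\in\Mod(Y)$ has $\ell_Y(h)>0$. By Masur--Minsky \cite{MM1}, any pseudo-Anosov will do. For Theorem~\ref{thm:PT} as stated even this is unnecessary, since condition (3) lets us take $h=g$.

\section{Tools from surface topology}

\subsection{Surgery}

\begin{lem}\label{lem:surgery}
If an essential arc $a$ of $Y$ crosses an essential arc or curve $b$ of $Y$ transversely in $k$ points, then $d_Y(a,b)\le k+1$.
\end{lem}

\begin{proof}
We induct on $k$, the case $k=0$ being the definition of $\A(Y)$. Let $a_0$ be the segment of $a$ from one end to its first crossing with $b$. If $b$ is a curve, let $b'$ run along $a_0$, once around $b$, and back along $a_0$. This arc is essential because $b$ is. If $b$ is an arc, then $a_0$ followed by either half of $b$ is an arc. Since $b$ is homotopic to the concatenation of these two arcs, one of them is essential; call it $b'$.

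In both cases push $b'$ slightly off $a_0\cup b$, keeping to the side of $b$ from which $a_0$ arrives. Then $b'$ is embedded, misses $b$, and crosses $a$ at most $k-1$ times. So $d_Y(a,b)\le d_Y(a,b')+1\le k+1$.
\end{proof}

\subsection{The effect of one application of $f$}

Assume the hypotheses of Theorem~\ref{thm:main}. Choose
\[
u\in\pi_Y(f^{-1}(\partial Y))\quad\text{and}\quad v\in\pi_Y(f(\partial Y))\quad\text{with}\quad d_Y(u,v)=D.
\]
For a vertex $\alpha$ of $\A(S)$, define
\[
\rho(\alpha)=\max\{d_Y(a,u): a\in\pi_Y(\alpha)\}.
\]
This makes sense because $Y$ is a witness, and $\rho$ is $1$--Lipschitz by (a).

\begin{lem}\label{lem:step}
If $\rho(\alpha)\ge4$, then $D-1\le\rho(f(\alpha))\le D+2$.
\end{lem}

\begin{proof}
Represent $f$ by a homeomorphism for which the boundary of $X=f^{-1}(Y)$ is in minimal position with $\partial Y$. Using (b), put $\alpha$ in minimal position with both. Applying $f$ shows that $f(\partial Y)$ and $f(\alpha)$ are in minimal position with $f(\partial X)=\partial Y$. In particular, $u$ is realized by a component of $\partial X\cap Y$, and $v$ by a component of $f(\partial Y)\cap Y$.

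Let $a$ be a component of $\alpha\cap Y$ with $d_Y(a,u)\ge4$. We claim that the interior of $a$ contains an arc $c$ that is a component of $\alpha\cap X$. If $a$ is a closed curve, this holds because $a$ crosses $u\subset\partial X$. If $a$ is an arc, then it crosses $u$ at least three times by Lemma~\ref{lem:surgery}. Three consecutive crossings of $a$ with $\partial X$ bound two segments of $a$. One of them lies in $X$, and we take it to be $c$.

Thus $c$ is a component of $\alpha\cap X$ that misses $\partial Y$. So $f(c)$ is a component of $f(\alpha)\cap Y$ that misses $f(\partial Y)$, and therefore misses $v$. We have found an element of $\pi_Y(f(\alpha))$ whose distance from $u$ is between $D-1$ and $D+1$. The lemma follows since $\pi_Y(f(\alpha))$ has diameter at most $1$.
\end{proof}

\section{Proofs of Theorems \ref{thm:PT} and \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
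Set $r=D-5\ge1$ and $H=\{\alpha:\rho(\alpha)\ge4\}$. Write $N_r(\cdot)$ for the set of vertices within distance $r$ of a given set. By Lemma~\ref{lem:step} we have $\rho\ge r+4$ on $f(H)$. Since $\rho$ is $1$--Lipschitz,
\[
N_r(f(H))\subset H.
\]
Translating by powers of $f$ gives $N_r(f^{i+1}(H))\subset f^i(H)$ for all $i$, and so by induction
\begin{equation}\label{eq:nest}
N_{nr}(f^{n+1}(H))\subset f(H)\qquad\text{for all } n\ge0.
\end{equation}

The function $\rho$ is unbounded: if $h\in\Mod(Y)$ has $\ell_Y(h)>0$, then $\rho(h^k(\beta))\to\infty$ for any vertex $\beta$. So we may choose a vertex $\alpha$ with $\rho(\alpha)>D+2$. Then $\alpha\in H$, while $\alpha\notin f(H)$ by Lemma~\ref{lem:step}. Now \eqref{eq:nest} gives
\[
d_{\A(S)}(\alpha,f^{n+1}(\alpha))>nr\qquad\text{for all } n\ge0,
\]
and hence $\ell_{\A(S)}(f)\ge r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PT}]
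Put $A=t(\partial_-Y)$ and $B=t^{-1}(\partial_+Y)$. Since $g$ preserves $Y$, we have $A\subset f(\partial Y)$ and $g^{-1}(B)\subset f^{-1}(\partial Y)$. By (2), both of these meet $Y$ essentially. Moreover,
\begin{align*}
D\ge d_Y(A,g^{-1}(B))=d_Y(g(A),B)&\ge d_Y(A,g(A))-d_Y(A,B)\\
&\ge \ell_Y(g)-d_Y(A,B).
\end{align*}
By (3) the last quantity is at least $61$, so Theorem~\ref{thm:main} applies.
\end{proof}

The same computation justifies the strengthenings stated in the introduction, and yields the explicit bound
\[
\ell_{\A(S)}(tg)\ge \ell_Y(g)-d_Y(t(\partial_-Y),t^{-1}(\partial_+Y))-5 .
\]

\section{Examples}

We return briefly to the graphs treated in \cite[Section 5]{PT}. Note that the proof of Theorem~\ref{thm:main} needs $\A(S)$ to be invariant only under $f$ and $h$.

\subsection{Relative, omnipresent and grand arc graphs}
The witnesses given in \cite{PT} for the graphs of \cite{AFP,FGM,BV} can be used unchanged, now with the constant $6$. In their example of a handleshift $t$ on the once-punctured ladder surface, $d_Y(t(\partial_-Y),t^{-1}(\partial_+Y))=1$. So $tg$ is loxodromic on the relative arc graph once $\ell_Y(g)\ge7$, where condition (3) asks for $62$.

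More generally, let $Y$ be a witness and let $t$ be any mapping class, endperiodic or not, for which $t(\partial Y)$ and $t^{-1}(\partial Y)$ meet $Y$ essentially. The computation above, with $A=t(\partial Y)$ and $B=t^{-1}(\partial Y)$, shows that $tg^k$ is loxodromic for every pseudo-Anosov $g\in\Mod(Y)$ and all large $|k|$.

\subsection{Separating curve graphs}
When $S$ has at least five ends, the separating curve graph of \cite{DFV} considered in \cite{PT} is an arc graph, and our results apply directly. With four ends, adjacent curves may cross twice. Components $a,b$ of their intersections with $Y$ then cross at most twice, and we claim that $d_Y(a,b)\le4$.

If either is an arc, this follows from Lemma~\ref{lem:surgery}. If both are curves, take an embedded path from $\partial Y$ that stops on first meeting $a\cup b$, say at a point of $a$ not on $b$. Following the path, going around $a$, and returning gives an essential arc that misses $a$ and crosses $b$ at most twice. Lemma~\ref{lem:surgery} applied to this arc proves the claim.

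Hence $\rho$ is $4$--Lipschitz. The proof of Theorem~\ref{thm:main} then goes through with $r=\lfloor (D-5)/4\rfloor$, so $f$ is loxodromic as soon as $D\ge9$.

\end{document}
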